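# A Short Proof of the Second-Order Optimality of Truncated Channel Inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Caire, Durisi, and Polyanskiy determined, up to $O(1/\sqrt n)$, the maximal coding rate at blocklength $n$ of the quasi-static fading channel under a long-term power constraint, with channel state information at both ends. This paper gives a short proof of their theorem, which includes the additive white Gaussian noise (AWGN) channel as a special case. The proof is self-contained apart from the Berry–Esseen theorem. Both directions rest on one estimate for a single fixed Gaussian output distribution, and no optimization over power distributions has to be solved. The original assumption that the fading gain has finite mean is not needed. With the nonuniform Berry–Esseen theorem, the same argument reduces the remainder to $O(1/\sqrt{n\ln n})$.

## I. Introduction

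When every codeword has to satisfy a power constraint, the maximal coding rate of the AWGN channel differs from capacity by a term of order $1/\sqrt n$ [2]. The picture changes under a *long-term* constraint, which limits only the power averaged over messages and channel states. The transmitter may then abandon some transmissions and spend the saved energy on the others.

We study this effect on the quasi-static fading channel

$$\mathbf Y=H\mathbf x+\mathbf Z. \tag{1}$$

Here, $\mathbf x\in\mathbb C^n$, the noise is $\mathbf Z\sim\mathcal{CN}(\mathbf 0,\mathsf I_n)$, and the random coefficient $H$ is known at both ends. Let $G=|H|^2$ and define

$$C(\omega)=\ln(1+\omega),\qquad V(\omega)=\frac{\omega(\omega+2)}{(1+\omega)^2},\qquad F_{\rm inv}(t)=\sup\{g:\mathbb P[G<g]\le t\}.$$

For an error probability $\epsilon\in(0,1)$, set $\tau=F_{\rm inv}(\epsilon)$ and

$$\bar g_\epsilon=\mathbb E\Big[\frac{\mathbb 1\{G>\tau\}}{G}\Big]+\frac{\mathbb P[G\le\tau]-\epsilon}{\tau}. \tag{2}$$

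Under the long-term power constraint $\rho>0$, the $\epsilon$-capacity is $C(\rho/\bar g_\epsilon)$ [3]. It is achieved by *truncated channel inversion*, which inverts the channel when $G$ exceeds a threshold and is silent otherwise. For the AWGN channel, the $\epsilon$-capacity is $C(\rho/(1-\epsilon))$ [4, Th. 77]. Yang, Caire, Durisi, and Polyanskiy [1, Ths. 1 and 4] refined both results by showing that the maximal coding rate satisfies

$$R^*(n,\epsilon)=C\Big(\frac{\rho}{\bar g_\epsilon}\Big)-\sqrt{V\Big(\frac{\rho}{\bar g_\epsilon}\Big)}\sqrt{\frac{\ln n}{n}}+O\Big(\frac1{\sqrt n}\Big), \tag{3}$$

and that truncated channel inversion achieves (3).

The converse in [1] uses an auxiliary channel that depends on the codeword power, and that channel needs a coding converse of its own. The proof then finds the optimal power distribution through a convex envelope, solves a tangency equation asymptotically, and optimizes over power controllers. The achievability part combines the $\kappa\beta$ bound with a Cramér–Esseen-type expansion.

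We know of no other earlier proof of (3). Truong, Fong, and Tan [5] give a short converse for the AWGN channel with feedback by reducing to a short-term constraint, but its $\sqrt{n^{-1}\ln n}$ term has the opposite sign. Mahmood and Wagner [6], [7] treat additional constraints that force the codeword power to concentrate, which excludes the present setting.

In this paper, we prove (3) with none of the steps listed above.

*Proof Techniques:* We compare every codeword with one output distribution, the one that is optimal at received power $\omega=\rho/\bar g_\epsilon$. Slightly above the rate in (3), a codeword received with power $u$ is decoded correctly with probability at most about $u/\omega$, and we choose the line explicitly so that this can be checked in two cases. Because the bound is linear, it can be averaged against the power constraint. The fading enters only through a one-line exchange inequality, used once in each direction.

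The ingredients have the following origins.

- The idea of a linear bound is from [1], where the exact tangent is used.
- A fixed output distribution, with a Berry–Esseen bound that is uniform in the codeword power, is used in [7]. It yields there the real-valued counterpart of one side of (7) below.
- The exchange inequality is the Neyman–Pearson argument, which also underlies the power-control results of [3] and [1, Lem. 5].
- The change of measure in the converse is standard; see, e.g., [8, Lem. 4].
- The code uses Shannon's threshold decoder [9] and Gallager's shell-conditioned ensemble [10, Ch. 7].

Section II contains two lemmas on the AWGN channel. Section III proves (3) and states the sharper remainder, whose proof is in the Appendix. Section IV concludes.

*Notation:* The standard normal distribution function and density are $\Phi$ and $\phi$. We write $\ell=\sqrt{\ln n}$, so that $e^{-\ell^2/2}=1/\sqrt n$. Implied constants, and the meaning of "large $n$", never depend on the code or on the received power $u$.

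## II. The AWGN Channel

Fix $\omega>0$, and let $P_{\mathbf x}=\mathcal{CN}(\mathbf x,\mathsf I_n)$ and $Q=\mathcal{CN}(\mathbf 0,(1+\omega)\mathsf I_n)$. The information density is

$$\imath(\mathbf x,\mathbf y)=\ln\frac{dP_{\mathbf x}}{dQ}(\mathbf y)=nC(\omega)+\frac{\|\mathbf y\|^2}{1+\omega}-\|\mathbf y-\mathbf x\|^2 .$$

For a small $\Delta>0$, we use the two thresholds

$$\gamma_\pm=nC(\omega)-\sqrt{V(\omega)\,n\ln n}\;\pm\;\frac{2n\Delta}{1+\omega}. \tag{4}$$

Expanding the norms gives

$$(1+\omega)\big(\imath(\mathbf x,\mathbf x+\mathbf Z)-nC(\omega)\big)=\|\mathbf x\|^2+2\,\mathrm{Re}\langle\mathbf x,\mathbf Z\rangle-\omega\|\mathbf Z\|^2. \tag{5}$$

By unitary invariance of $\mathbf Z$, the law of (5) depends on $\mathbf x$ only through $u=\|\mathbf x\|^2/n$. We may therefore define

$$p_\pm(u)=\mathbb P[\imath(\mathbf x,\mathbf x+\mathbf Z)>\gamma_\pm].$$

For $\mathbf x=\sqrt u\,(1,\dots,1)$, the right-hand side of (5) is a sum of $n$ independent copies of

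$$\xi=u+2\sqrt u\,\mathrm{Re}\,Z_1-\omega|Z_1|^2 .$$

This variable has mean $u-\omega$ and variance $\sigma_u^2=\omega^2+2u$. Put $\sigma=\sigma_\omega=(1+\omega)\sqrt{V(\omega)}$. The centered variables $\sqrt2\,\mathrm{Re}\,Z_1$ and $|Z_1|^2-1$ have fourth moments $3$ and $9$, so their $L^3$ norms are at most $2$. By Minkowski's inequality,

$$\big(\mathbb E|\xi-\mathbb E\xi|^3\big)^{1/3}\le 2(\sqrt{2u}+\omega)\le4\sigma_u. \tag{6}$$

The Berry–Esseen theorem [11, Sec. XVI.5] states that if $T_1,\dots,T_n$ are i.i.d. with zero mean and unit variance, then the distribution function of $n^{-1/2}\sum_iT_i$ differs from $\Phi$ by at most $3\,\mathbb E|T_1|^3/\sqrt n$. By (6), there is thus an absolute constant $B$ such that, for all $u\ge0$,

$$\big|p_\pm(u)-\Phi(z_\pm(u))\big|\le\frac B{\sqrt n},\qquad z_\pm(u)=\frac{\sigma\ell+\sqrt n\,(u-\omega\mp2\Delta)}{\sigma_u}. \tag{7}$$

**Lemma 1.** *Fix $\kappa>0$, and let $\Delta=\kappa/\sqrt n$ and $\delta=(B+1)/\sqrt n$. For large $n$,*

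$$p_-(u)\ge1-\delta\qquad\text{for }\ \omega-2\Delta\le u\le\omega, \tag{8}$$

$$p_+(u)\le\min\Big\{\frac{u}{\omega+\Delta},\,1\Big\}+\delta\qquad\text{for all }\ u\ge0. \tag{9}$$

*Proof:* We use that $\Phi(-\ell)\le e^{-\ell^2/2}=1/\sqrt n$ and that $\sigma_u\le\sigma$ for $u\le\omega$. In the range of (8), we have $z_-(u)\ge\ell$, so (8) follows from (7).

The bound (9) is trivial for $u\ge\omega+\Delta$. Two cases remain.

*Case 1: $u\le\omega-2\sigma\ell/\sqrt n$.* Here $z_+(u)\le-\ell$, so $p_+(u)\le\delta$ by (7).

*Case 2: $\omega-2\sigma\ell/\sqrt n<u<\omega+\Delta$.* Here $\sigma_u=\sigma+O(\ell/\sqrt n)$. With $c=\kappa/(3\sigma)$, we obtain for large $n$

$$z_+(u)\le\frac{\sigma\ell-\kappa}{\sigma_u}=\ell-3c+O\Big(\frac{\ell^2}{\sqrt n}\Big)\le\ell-2c .$$

Integrating $\phi$ over $[\ell-2c,\ell-c]$ and using (7), we get

$$1-p_+(u)+\delta\;\ge\;c\,\phi(\ell-c)=\frac{c\,e^{c\ell-c^2/2}}{\sqrt{2\pi n}} .$$

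On the other hand, $1-u/(\omega+\Delta)=O(\ell/\sqrt n)$ in this range. Since $e^{c\ell}/\ell\to\infty$, we conclude that $1-p_+(u)+\delta\ge1-u/(\omega+\Delta)$ for large $n$, which is (9). ∎

**Lemma 2.** *Let $\Delta$ and $\delta$ be as in Lemma 1. For large $n$, the channel $\mathbf Y=\mathbf x+\mathbf Z$ has a code with $M=\lfloor\delta^2e^{\gamma_-}\rfloor$ codewords, each satisfying $\|\mathbf c_j\|^2\le n(\omega-\Delta)$, and with average error probability at most $2\delta$.*

*Proof:* Let $\mu$ be the probability that a $\mathcal{CN}(\mathbf 0,\omega\mathsf I_n)$ vector falls in the shell

$$\{\mathbf x:\ \omega-2\Delta\le\|\mathbf x\|^2/n\le\omega-\Delta\}.$$

By the central limit theorem, $\mu\to\Phi(-\kappa/\omega)-\Phi(-2\kappa/\omega)>0$. Hence $\mu\ge\delta$ for large $n$.

Draw $M$ codewords independently from this Gaussian law conditioned on the shell. Decode to $j$ if $j$ is the only index with $\imath(\mathbf c_j,\mathbf Y)>\gamma_-$, and decode arbitrarily otherwise. By (8), the transmitted codeword fails the test with probability at most $\delta$.

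The unconditioned input induces the output law $Q$, so the law of $\mathbf Y$ is bounded by $Q/\mu$. Moreover, $Q[\imath(\mathbf x,\cdot)>\gamma_-]\le e^{-\gamma_-}$ for every $\mathbf x$. Each of the other codewords is independent of $\mathbf Y$, and therefore passes the test with probability at most $e^{-\gamma_-}/\mu$. The error probability, averaged over codebooks, is at most $\delta+Me^{-\gamma_-}/\mu\le2\delta$. Some codebook does at least this well. ∎

## III. The Quasi-Static Fading Channel

Let the message $J$ be uniform on $\{1,\dots,M\}$, with $J$, $H$, and $\mathbf Z$ independent. An $(n,M,\epsilon)$ code for the channel (1) consists of:

1. an encoder $f:\{1,\dots,M\}\times\mathbb C\to\mathbb C^n$ with $\mathbb E\|f(J,H)\|^2\le n\rho$;
2. a decoder $d:\mathbb C^n\times\mathbb C\to\{1,\dots,M\}$ with $\mathbb P[d(\mathbf Y,H)\ne J]\le\epsilon$, where $\mathbf Y=Hf(J,H)+\mathbf Z$.

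The maximal coding rate $R^*(n,\epsilon)$ is the supremum of $n^{-1}\ln M$ over all such codes.

**Theorem 3.** *Let $\rho>0$ and $0<\epsilon<1$. Assume that $\tau_0=F_{\rm inv}(\epsilon_0)>0$ for some $\epsilon_0\in(0,\epsilon)$. Then (3) holds. It is achieved by truncated channel inversion applied to a single AWGN codebook that satisfies a short-term power constraint.*

*Remark 1:* This is [1, Th. 4] without the assumption $\mathbb E[G]<\infty$. The distribution of $G$ may have atoms. For $H\equiv1$, we have $F_{\rm inv}\equiv1$ on $(0,1)$ and $\bar g_\epsilon=1-\epsilon$, which gives [1, Th. 1].

*Proof:* See Sections III-A and III-B.

Both parts use the following comparison. Call a $[0,1]$-valued random variable $W$ an *activation* if it vanishes on $\{G=0\}$, and set $W/G=0$ on that event. An activation has *threshold* $t>0$ if it equals $1$ on $\{G>t\}$ and $0$ on $\{G<t\}$.

**Lemma 4.** *If $A$ is an activation with threshold $t$ and $W$ is any activation, then*

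$$\mathbb E[A/G]-\mathbb E[W/G]\le\frac{\mathbb E[A]-\mathbb E[W]}{t}.$$

*Proof:* On $\{G>0\}$, we have $(A-W)(1/G-1/t)\le0$. On $\{G=0\}$, both variables vanish. Take expectations. ∎

The function $F_{\rm inv}$ is nondecreasing, so $\tau\ge\tau_0$. Its definition also gives

$$\mathbb P[G<F_{\rm inv}(s)]\le s\le\mathbb P[G\le F_{\rm inv}(s)],\qquad 0<s<1. \tag{10}$$

We can therefore choose $\lambda\in[0,1]$ with $\lambda\,\mathbb P[G=\tau]=\mathbb P[G\le\tau]-\epsilon$. The activation $A_\epsilon=\mathbb 1\{G>\tau\}+\lambda\mathbb 1\{G=\tau\}$ has threshold $\tau$, and by (2),

$$\mathbb E[A_\epsilon]=1-\epsilon,\qquad\mathbb E[A_\epsilon/G]=\bar g_\epsilon. \tag{11}$$

In particular, $0<\bar g_\epsilon<\infty$. We apply Section II with $\delta=(B+1)/\sqrt n$ and

$$\omega=\frac{\rho}{\bar g_\epsilon},\qquad\Delta=\frac{3\omega\delta}{\tau_0\,\bar g_\epsilon}. \tag{12}$$

We shall show that, for large $n$,

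$$\ln\lfloor\delta^2e^{\gamma_-}\rfloor\;\le\;nR^*(n,\epsilon)\;\le\;\gamma_++\ln(1/\delta). \tag{13}$$

Since $\Delta=O(1/\sqrt n)$ and $\ln(1/\delta)=O(\ln n)$, substituting (4) into (13) yields (3).

### A. Proof of the Converse Part

For every $\mathbf x$ and every measurable $\mathcal D\subset\mathbb C^n$, splitting $\mathcal D$ according to whether $\imath(\mathbf x,\mathbf y)>\gamma_+$ gives

$$P_{\mathbf x}(\mathcal D)\le p_+(\|\mathbf x\|^2/n)+e^{\gamma_+}Q(\mathcal D). \tag{14}$$

Take any $(n,M,\epsilon)$ code. Define the received power $U$ and the activation $W$ by

$$U=\frac{G\,\|f(J,H)\|^2}{n},\qquad W=\min\Big\{\frac{U}{\omega+\Delta},\,1\Big\}.$$

Given $H=h$ and $J=j$, apply (14) with $\mathbf x=hf(j,h)$ and $\mathcal D=\{\mathbf y:d(\mathbf y,h)=j\}$. For each $h$, these $M$ sets partition $\mathbb C^n$. Averaging over $J$ and $H$ and using (9), we obtain

$$1-\epsilon\le\mathbb E[W]+\delta+\frac{e^{\gamma_+}}{M}. \tag{15}$$

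The power constraint gives $\mathbb E[W/G]\le\rho/(\omega+\Delta)$. By Lemma 4 with $A=A_\epsilon$, and by (11) and (12),

$$1-\epsilon-\mathbb E[W]\;\ge\;\tau\Big(\bar g_\epsilon-\frac{\rho}{\omega+\Delta}\Big)=\frac{\tau}{\tau_0}\cdot\frac{3\omega\delta}{\omega+\Delta}\;\ge\;2\delta \tag{16}$$

as soon as $\Delta\le\omega/2$. Together, (15) and (16) give $e^{\gamma_+}/M\ge\delta$. This is the upper bound in (13).

### B. Proof of the Achievability Part

Take the codewords $\mathbf c_1,\dots,\mathbf c_M$ and the decoder of Lemma 2. For large $n$, we have $1/M\le\delta$ and $t=F_{\rm inv}(\epsilon-3\delta)\ge\tau_0$. Consider the events

$$\mathcal A_k=\{G>t\}\cup\{G=t,\ J\le k\},\qquad k=0,\dots,M.$$

By (10), $\mathbb P[\mathcal A_0]\le1-\epsilon+3\delta\le\mathbb P[\mathcal A_M]$. Consecutive probabilities differ by at most $1/M\le\delta$. Hence one of these events, say $\mathcal A$, satisfies

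$$1-\epsilon+2\delta\le\mathbb P[\mathcal A]\le1-\epsilon+3\delta. \tag{17}$$

Transmit $\mathbf c_J/H$ on $\mathcal A$, and transmit $\mathbf 0$ otherwise. On $\mathcal A$, the receiver observes $\mathbf c_J+\mathbf Z$. An error therefore requires either that $\mathcal A$ fails or that the decoder of Lemma 2 errs on $\mathbf c_J+\mathbf Z$. By (17), the error probability is at most $(\epsilon-2\delta)+2\delta=\epsilon$.

It remains to check the power. Lemma 4 with $A=\mathbb 1_{\mathcal A}$ and $W=A_\epsilon$, together with (11), (12), and (17), gives

$$\mathbb E[\mathbb 1_{\mathcal A}/G]\le\bar g_\epsilon+\frac{3\delta}{\tau_0}=\bar g_\epsilon\Big(1+\frac\Delta\omega\Big).$$

The average transmit power is thus at most

$$(\omega-\Delta)\,\bar g_\epsilon\Big(1+\frac\Delta\omega\Big)=\rho\Big(1-\frac{\Delta^2}{\omega^2}\Big)\le\rho .$$

We have constructed an $(n,M,\epsilon)$ code with $M=\lfloor\delta^2e^{\gamma_-}\rfloor$. This proves the lower bound in (13) and completes the proof of Theorem 3. ∎

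### C. Convergence to Capacity

It is noted in [1, Rem. 1] that, for the AWGN channel, the remainder in (3) can be lowered to $o(1/\sqrt n)$. The achievability proof in [1] gives a one-sided remainder $O(1/\sqrt{n\ln n})$. The argument above yields this order on both sides if $\delta$ is chosen smaller. The following refinement is not needed for Theorem 3.

**Theorem 5.** *Under the assumptions of Theorem 3, the expansion (3) holds with $O(1/\sqrt n)$ replaced by $O(1/\sqrt{n\ln n})$.*

*Proof:* See the Appendix.

## IV. Conclusion

We derived the second-order coding rate under a long-term power constraint from one normal approximation and one exchange inequality. The key step is the linear bound (9), which makes it unnecessary to identify the optimal power distribution. Fixing the output distribution removes the need for a converse for an auxiliary channel, and with it the moment assumption on the fading gain.

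Our constants are not optimized. For numerical work at short blocklengths, the nonasymptotic bounds of [1] remain the appropriate tool.

## Appendix: Proof of Theorem 5

Keep (12), but take $\delta=b/(\ell\sqrt n)$ for a constant $b\ge1$. Then $\kappa=\sqrt n\,\Delta$ equals $2c\sigma/\ell$, where now $c=3\omega b/(2\sigma\tau_0\bar g_\epsilon)$. Choose $b$ so large that

$$e^c\ge2\sqrt{2\pi}\,\sigma/\omega. \tag{18}$$

The proof of (13) uses only (8), (9), the bound $\mu\ge\delta$, and the facts that $\delta\to0$ and $\ln(1/\delta)=O(\ln n)$. Since $\Delta=O(1/\sqrt{n\ln n})$, it suffices to verify the first three for the new $\delta$.

The Berry–Esseen theorem gives $\mu=\Phi(-\kappa/\omega)-\Phi(-2\kappa/\omega)+O(1/\sqrt n)$. This is of order $1/\ell$, so $\mu\ge\delta$ for large $n$.

For (8) and (9), we use the nonuniform Berry–Esseen theorem [12], [13, Ch. V]. It states that, in the setting of Section II, the distribution function of $n^{-1/2}\sum_iT_i$ differs from $\Phi$ at the point $z$ by at most $K\,\mathbb E|T_1|^3/\big(\sqrt n\,(1+|z|)^3\big)$, where $K$ is an absolute constant. By (6), for large $n$,

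$$|p_\pm(u)-\Phi(z_\pm(u))|\le\delta/2\qquad\text{whenever }|z_\pm(u)|\ge\ell/2. \tag{19}$$

Also, $\Phi(-\ell)\le\phi(\ell)/\ell\le\delta/2$. Hence (8) and Case 1 of (9) follow as in Lemma 1.

In Case 2, write $u=\omega+\Delta-v/\sqrt n$, where $0<v<2\sigma\ell+\kappa$. For large $n$,

$$z_+(u)=\frac{\sigma\ell-\kappa-v}{\sigma+O(\ell/\sqrt n)}\le\ell-\frac c\ell-\frac v\sigma. \tag{20}$$

Since $1-u/(\omega+\Delta)\le v/(\omega\sqrt n)$, it is enough to show that

$$1-p_+(u)+\delta\ge\frac{v}{\omega\sqrt n}. \tag{21}$$

If $z_+(u)\le\ell/2$, then (7) gives $1-p_+(u)\ge\phi(\ell/2+1)-B/\sqrt n=n^{-1/8+o(1)}$. This implies (21), because $v=O(\ell)$.

If $z_+(u)>\ell/2$, integrate $\phi$ over $[z_+(u),\,\ell-c/\ell]$. By (20), this interval has length at least $v/\sigma$. Using (19) and then (18), we obtain for large $n$

$$1-p_+(u)+\delta\ge\frac v\sigma\,\phi\Big(\ell-\frac c\ell\Big)=\frac{v\,e^{c-c^2/(2\ell^2)}}{\sigma\sqrt{2\pi n}}\ge\frac v{\omega\sqrt n}.$$

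This proves (21), and hence Theorem 5. ∎

## References

[1] W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, "Optimum power control at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 61, no. 9, 2015. arXiv:1406.5422.

[2] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, 2010.

[3] G. Caire, G. Taricco, and E. Biglieri, "Optimum power control over fading channels," *IEEE Trans. Inf. Theory*, vol. 45, no. 5, 1999.

[4] Y. Polyanskiy, "Channel coding: Non-asymptotic fundamental limits," Ph.D. dissertation, Princeton University, 2010.

[5] L. V. Truong, S. L. Fong, and V. Y. F. Tan, "On Gaussian channels with feedback under expected power constraints and with non-vanishing error probabilities," arXiv:1512.05088.

[6] A. Mahmood and A. B. Wagner, "Channel coding for Gaussian channels with mean and variance constraints," arXiv:2501.10953.

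[7] A. Mahmood and A. B. Wagner, "Channel coding for Gaussian channels with multifaceted power constraints," arXiv:2511.14849.

[8] M. Hayashi and H. Nagaoka, "General formulas for capacity of classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 7, 2003.

[9] C. E. Shannon, "Certain results in coding theory for noisy channels," *Inf. Control*, vol. 1, no. 1, 1957.

[10] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley, 1971.

[12] S. V. Nagaev, "Some limit theorems for large deviations," *Theory Probab. Appl.*, vol. 10, no. 2, 1965.

[13] V. V. Petrov, *Sums of Independent Random Variables*. Springer, 1975.
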